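\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
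\newcommand{\ord}{\operatorname{ord}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ppower}[2]{{#1}^{[p^{#2}]}}
\newcommand{\ehk}[1]{e_{\mathrm{HK}}({#1})}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Condit}[Thm]{Condition}
\newtheorem{Situ}[Thm]{Situation}
\theoremstyle{remark}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Step}{Step}
\numberwithin{equation}{Thm}

\title[Uniform bounds by truncation]{Uniform bounds in excellent $\bF_p$-algebras by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lyu and Meng proved that the limits defining the Hilbert--Kunz multiplicity and the $F$-signature (also of pairs and triples) converge uniformly on the spectrum of an excellent $\bF_p$-algebra, and deduced that these invariants are semi-continuous.
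We give a short proof, under the same weakening of excellence.
The Cohen--Gabber theorem is applied only at the generic point of a stratum.
Finitely many linear equations found there are truncated, spread out as congruences, and made exact again by the determinant trick.
The argument also shows that the uniform Cohen--Gabber theorem of Lyu and Meng holds without extending the ring.
\end{abstract}
\maketitle

All rings are Noetherian $\bF_p$-algebras; they need not be $F$-finite or of finite dimension.
We write $l$ for length and $A^\wedge$ for the completion of a local ring $A$.
For a power $q$ of $p$, the ideal $I^{[q]}$ is generated by the $q$th powers of the elements of $I$, and $R^q$ is the subring of $q$th powers in $R$.
The $\fm_P$-adic order on a power series ring $P$ over a field is denoted by $\ord$.

For $R$-modules $W$ and $Y$, let $W\otimes^e_RY$ be the quotient of $W\otimes_\bZ Y$ by the relations $w\otimes ry=r^{p^e}w\otimes y$.
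It is an $R$-module through the first factor.
An additive map $\varphi$ of $R$-modules is \emph{$p^e$-linear} if $\varphi(rz)=r^{p^e}\varphi(z)$.

Let $\fp\in\Spec(R)$.
A statement holds for \emph{general} $\fP\in V(\fp)$ if, for some $g\notin\fp$, it holds for all $\fP\in V(\fp)$ with $g\notin\fP$.
To \emph{shrink} $R$ is to replace it by such an $R_g$.
By Noetherian induction, a function on $\Spec(R)$ is bounded as soon as, for each $\fp$, it is bounded for general $\fP\in V(\fp)$.
All our uniform bounds are obtained in this way.

\section{Introduction}

\subsection{The subject}
For a local ring $(A,\fm)$, put $\lambda_e(A)=p^{-e\dim A}l(A/\ppower{\fm}{e})$, and let $s_e(A)$ be the normalized $F$-splitting number (\S\ref{subsec:splitting}).
The limits
\[
\ehk{A}=\lim_e\lambda_e(A)\qquad\text{and}\qquad s(A)=\lim_e s_e(A)
\]
exist by work of Monsky \cite{Mon83} and Tucker \cite{Tuc12}.
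They are the \emph{Hilbert--Kunz multiplicity} and the \emph{$F$-signature} of $A$.
The latter has versions for pairs and triples \cite{BST12}.

Smirnov \cite{Smi16} and Polstra \cite{Pol18} proved semi-continuity of these invariants on $\Spec(R)$ when $R$ is $F$-finite or essentially of finite type over an excellent local ring.
Their proofs go through uniform convergence and rest on finiteness of the Frobenius map.
Lyu and Meng \cite{LM25} settled the case of all excellent rings.
To replace finiteness, they construct Cohen--Gabber normalizations of bounded discriminant at all primes.
The construction cuts down to curves by a local Bertini theorem, makes the curves tamely ramified by a syntomic extension, and follows their numerical invariants along a stratum.

This paper proves the same theorems without that construction.
No result of \cite{LM25} is used.

\subsection{Summary of results}
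In this subsection $R$ satisfies Condition \ref{condit}.
This is the hypothesis of \cite{LM25}, and it holds for all quasi-excellent rings.

\begin{Thm}[see Theorem \ref{thm:UCG}]
If $R$ is $(R_0)$, then every $R_\fp^\wedge$ is finite and generically \'etale over a power series ring over its residue field, with number of module generators and order of the discriminant bounded independently of $\fp$.
\end{Thm}

In \cite{LM25} this is proved after a quasi-finite syntomic extension $R\to S$; we show that $S=R$ will do.
The next three statements are the main results of \cite{LM25}, and only the proofs are new.

\begin{Thm}[see Theorem \ref{thm:bound}]\label{thm:boundIntro}
Let $M$ be a finite $R$-module.
There is a constant $C$ such that
\[
\left|\frac{l(\ppower{J}{e}M_\fp/\ppower{I}{e}M_\fp)}{p^{e\dim M_\fp}}
-\frac{l(\ppower{J}{e'}M_\fp/\ppower{I}{e'}M_\fp)}{p^{e'\dim M_\fp}}\right|
\leq Cp^{-e}\,l(J/I)
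\]
whenever $\fp$ is in the support of $M$, $I\subseteq J$ are ideals of $R_\fp$ with $l(J/I)<\infty$, and $0\leq e\leq e'$.
\end{Thm}

\begin{Thm}[see Theorem \ref{thm:HK}]
If $R$ is catenary and locally equidimensional, then $\ehk{R_\fp}$ is an upper semi-continuous function of $\fp$.
\end{Thm}

\begin{Thm}[see Theorems \ref{thm:sbound} and \ref{thm:s}]
Let $\fa$ be an ideal contained in no minimal prime of $R$, and let $t>0$.
The limits defining $s(R_\fp)$ and $s(R_\fp,\fa^t)$ converge uniformly in $\fp$, with error $O(p^{-e})$, to lower semi-continuous functions.
The same is true of $s(R_\fp,\Delta,\fa^t)$ if $R$ is normal and $\Delta$ is an effective $\bR$-Weil divisor.
\end{Thm}

Openness of the strongly $F$-regular locus of a quasi-excellent ring follows (Corollary \ref{cor:SFR}).

\subsection{The strategy}
We keep the outline of \cite{LM25}: work along one stratum $V(\fp)$ at a time, find a power series ring $P\subseteq R_\fP^\wedge$ for general $\fP\in V(\fp)$, and compare the Frobenius of $R_\fP^\wedge$ with the flat Frobenius of $P$.
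This kind of comparison goes back to \cite[\S6]{HH90} and \cite{PT18}.
What changes is how $P$ is found, and what we ask of it.

Take a Cohen--Gabber normalization $K[[\xi_1,\ldots,\xi_d]]\subseteq R_\fp^\wedge$.
Generic separability says that the $p$th powers of a basis still span, and finitely many linear equations witness this.
Truncate the equations at a high order.
To that order, the subfield $K^q$ for $q\gg0$ does not depend on the choice of the coefficient field $K$.
So the truncated equations depend on $K$ only through finitely many members $\lambda_1,\ldots,\lambda_s$ of a $p$-basis.
We approximate the $\xi_i$ and $\lambda_i$ by elements of $R_\fp$, and the J-2 property lets us choose $P$ containing these approximations.
The equations then hold over $P$ as congruences, and the determinant trick removes the error.
This is Proposition \ref{prop:spread}.
The closest earlier argument we know is that of Polstra and Smirnov \cite[\S3]{PS20}, who show that a discriminant changes little under a small perturbation of the equations of a complete Cohen--Macaulay local ring.
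There the point and the coefficient field stay fixed.

Proposition \ref{prop:spread} applies to any module and allows $P$-torsion.
Hence one explicit $p^a$-linear map proves Theorem \ref{thm:boundIntro} for all $M$, with no reduction to domains, no discriminants, and no dualizing complexes.
As the ring is not extended, pairs and triples need no further bookkeeping.

Semi-continuity also requires that $s_e$ be generically constant along $V(\fp)$.
This is proved in \cite{EY11,HY25,LM25} in increasing generality, in the last two by generic local duality.
We need it only where $s>0$, hence only at Cohen--Macaulay primes, and the appendix treats that case with ordinary local duality.
We do not reprove the auxiliary results in the appendix of \cite{LM25} in their full generality.

\subsection{Further directions}
The second half of Condition \ref{condit} is used only in Lemma \ref{lem:etale}.
\begin{Ques}
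Does Theorem \ref{thm:boundIntro} hold for every J-2 ring?
\end{Ques}

\section{Preliminaries}

\subsection{Excellence conditions}
A domain is \emph{J-0} if its regular locus contains a nonempty open set.
A ring is \emph{J-2} if every algebra of finite type over it has open regular locus.

\begin{Condit}\label{condit}\
\begin{enumerate}[label=$(\roman*)$]
\item $R$ is J-2.
\item\label{condit:R0} $(R_\fp/\fp'R_\fp)^\wedge$ is $(R_0)$ whenever $\fp'\subset\fp$ are primes with $\HT(\fp/\fp')=1$.
\end{enumerate}
\end{Condit}
The condition passes to quotients and localizations.
The next lemma is standard, cf.\ \cite{SB78,EY11}.

\begin{Lem}\label{lem:generic}
Assume $R/\fp$ is J-0, and let $X$ be a finite $R$-module with $l(X_\fp)<\infty$.
For general $\fP\in V(\fp)$ the ring $R_\fP/\fp R_\fP$ is regular, any lift $\uy=y_1,\ldots,y_h$ of a regular system of parameters of it is a (weakly) regular sequence on $X_\fP$, and
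\[
l\bigl(X_\fP/(\uy)^{[q]}X_\fP\bigr)=q^h\,l(X_\fp)\qquad\text{for all }q=p^e.
\]
\end{Lem}
\begin{proof}
After shrinking, $R/\fp$ is regular and a prime filtration of $X$ consists of $l(X_\fp)$ copies of $R/\fp$.
The assertions hold for $R/\fp$ and pass to extensions.
\end{proof}

\subsection{Splitting numbers}\label{subsec:splitting}
Let $(A,\fm)$ be a local ring, $E$ the injective hull of $A/\fm$, and $u$ a generator of its socle.
For finite $A$-modules $U\subseteq W$, put
\[
I_e(U,W)=\{r\in A\mid rw\otimes u=0\text{ in }W\otimes_A^eE\text{ for all }w\in U\},\qquad
s_e(U,W)=\frac{l(A/I_e(U,W))}{p^{e\dim A}}.
\]
Note that $\ppower{\fm}{e}\subseteq I_e(U,W)$.
Completing $A$ changes neither $W\otimes^e_AE$ nor $s_e(U,W)$.
By \cite[Proposition 1.3(5)]{Fed83}, $w\otimes u\neq0$ exactly when the map $A\to F^e_*W$, $1\mapsto w$, is pure; here $F^e_*$ is restriction of scalars along the $e$th iterate of Frobenius.
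So $s_e(A):=s_e(A,A)$ is the usual normalized splitting number, and the following definition agrees with that in \cite{LM25}.

\begin{Def}\label{def:triple}
A \emph{triple} $(R,\Delta,\fa^t)$ consists of a ring $R$, an ideal $\fa$ contained in no minimal prime, a real number $t>0$, and an effective $\bR$-Weil divisor $\Delta$; we require $R$ to be normal only if $\Delta\neq0$.
Put
\[
\Delta_e=\lceil(p^e-1)\Delta\rceil,\qquad W_e=R(\Delta_e),\qquad \fb_e=\fa^{\lceil t(p^e-1)\rceil}\subseteq R\subseteq W_e,
\]
where $R(0)=R$.
We define $s_e(R_\fp,\Delta,\fa^t)=s_e((\fb_e)_\fp,(W_e)_\fp)$, and denote its limit by $s(R_\fp,\Delta,\fa^t)$.
\end{Def}
Pairs are the case $\Delta=0$, and $s(R_\fp)$ is the case $\Delta=0$, $\fa=R$.
Clearly $s_e(R_\fp,\Delta,\fa^t)\leq s_e(R_\fp)$.

\subsection{A length estimate}
\begin{Lem}\label{lem:length}
Let $P=k[[T_1,\ldots,T_D]]$, $0\neq f\in P$, and $q=p^e$.
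Let $X,X'$ be $P$-modules, each generated by $n$ elements and killed by $\fm_P^{[q]}$.
If there are $P$-linear maps $X\rightleftarrows X'$ with both composites equal to multiplication by $f$, then $|l(X)-l(X')|\leq n\ord(f)\,q^{D-1}$.
\end{Lem}
\begin{proof}
Both cokernels are quotients of $\overline P^{\oplus n}$, where $\overline P=P/(fP+\fm_P^{[q]})$.
Order the monomials by degree and then lexicographically, and let $T^\alpha$ be the smallest one occurring in $f$.
In $\overline P$, a monomial divisible by $T^\alpha$ is a linear combination of larger ones.
So $\overline P$ is spanned by the monomials with all exponents less than $q$ that are not divisible by $T^\alpha$.
There are at most $\sum_i\alpha_iq^{D-1}=\ord(f)q^{D-1}$ of these.
\end{proof}

\subsection{Structure theorems}
We use two classical results; \cite{KS18} contains an elementary proof of the second.

\begin{Thm}\label{thm:CG}
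Let $A$ be a complete local ring of dimension $d$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{CG:Cohen} \textup{(Cohen; see \cite[\S2]{KS18}.)} Any lift to $A$ of a $p$-basis of the residue field lies in a coefficient field.
\item\label{CG:Gabber} \textup{(Gabber \cite[Expos\'e IV, 2.1.1]{ILO14}, in the form \cite[Theorem 1.1]{KS18}.)}
There are a coefficient field $K$ and a system of parameters $\xi_1,\ldots,\xi_d$ such that $\Frac(A/\fQ)$ is separable over $\Frac K[[\xi_1,\ldots,\xi_d]]$ for every prime $\fQ$ with $\dim A/\fQ=d$.
\end{enumerate}
\end{Thm}

\section{Spreading out a normalization}

\subsection{The generic point}
\begin{Situ}\label{situ}
Let $R$ satisfy Condition \ref{condit}, let $\fp\in\Spec(R)$, $d=\HT\fp$, and $B_0=R_\fp^\wedge$.
Fix $P_0=K[[\xi_1,\ldots,\xi_d]]\subseteq B_0$ as in Theorem \ref{thm:CG}\ref{CG:Gabber}.
Put $\fx=(\xi_1,\ldots,\xi_d)B_0$ and $L=\Frac(P_0)$.
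For a finite $R$-module $M$, let
\[
M_L=(M\otimes_RB_0)\otimes_{P_0}L.
\]
A \emph{generic basis} of $M$ is a family of elements of $M$ whose images form an $L$-basis of $M_L$.
\end{Situ}

The functor $M\mapsto M_L$ is exact, and $M_L=0$ if $\dim M_\fp<d$.
The module $M\otimes_RB_0/\fx$ is a quotient of $M_\fp$ of finite length, so the factors of a composition series are generated by elements of $M$.
These elements generate $M\otimes_RB_0$ over $P_0$ by Nakayama's Lemma.
In particular, generic bases exist.

\begin{Lem}\label{lem:etale}
In Situation \ref{situ}, let $\fq\in\Spec(R)$, $c\in R\setminus\fq$, and $e\geq0$.
If $(z_j)$ is a generic basis of $R/\fq$, then so is $(cz_j^{p^e})$.
If $R_\fp$ is $(R_0)$ and $(z_j)$ is a generic basis of $R$, then so is $(z_j^p)$.
\end{Lem}
\begin{proof}
Since $(R/(\fq+cR))_L=0$, the element $c$ is invertible in $(R/\fq)_L$.
If $R_\fp$ is $(R_0)$, then $R_L$ is the product of the $(R/\fq)_L$ over the minimal primes $\fq$.
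The $p$th powers of a basis of an \'etale $L$-algebra form a basis.
So it suffices to show that $(R/\fq)_L$ is \'etale over $L$, and by the choice of $P_0$, that it is reduced.
We may assume $\fq\subseteq\fp$.
Put $A=R_\fp/\fq R_\fp$.
We must show that $(A^\wedge)_{\fQ_0}$ is a field for each prime $\fQ_0$ with $\dim A^\wedge/\fQ_0=d$.
This is clear if $R$ is quasi-excellent or if $d=0$.

Let $d\geq1$, and note that $\dim A=d$ if $\fQ_0$ exists.
As $A$ is a J-0 domain, it has a system of parameters $a_1,\ldots,a_d$ with $A[1/a_d]$ regular.
Choose a non-maximal prime $\fQ\supseteq\fQ_0+(a_1,\ldots,a_{d-1})$ of $A^\wedge$, and let $\fr=\fQ\cap A$.
Then $a_d\notin\fr$, so $A_\fr$ is regular, $\dim A/\fr=1$, and $\fQ$ is minimal over $\fr A^\wedge$.
By Condition \ref{condit}\ref{condit:R0}, the closed fiber of the flat map $A_\fr\to(A^\wedge)_\fQ$ is a field.
Hence $(A^\wedge)_\fQ$ is regular, and so is its localization $(A^\wedge)_{\fQ_0}$.
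\end{proof}

\subsection{Coefficient rings through given elements}
The following lemma adapts the classical criterion for an extension by $p$th roots to be regular, cf.\ \cite[Chapitre 0, \S22.5]{EGA}.

\begin{Lem}\label{lem:Q}
Assume $R/\fp$ is J-2.
Let $g\notin\fp$, and let $\lambda_1,\ldots,\lambda_s\in R_g$ have $p$-independent images in the residue field of $\fp$.
For general $\fP\in V(\fp)$, the ring $B=R_\fP^\wedge$ contains a power series ring $Q=k[[y_1,\ldots,y_h]]$ over a coefficient field $k$ such that $\lambda_1,\ldots,\lambda_s\in Q$, the map $Q\to B/\fp B$ is an isomorphism, and all but at most $s$ of the $y_i$ come from $R$.
\end{Lem}
\begin{proof}
The free $(R/\fp)_g$-algebra $(R/\fp)_g[Z_1,\ldots,Z_s]/(Z_i^p-\lambda_i)$ is a domain, because its generic fiber is a field.
By the J-2 property, both this algebra and $(R/\fp)_g$ become regular after inverting a nonzero element of $R/\fp$.
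So, for general $\fP$, the complete local rings
\[
A=B/\fp B\qquad\text{and}\qquad A'=A[Z_1,\ldots,Z_s]/(Z_i^p-\lambda_i)
\]
are regular, of the same dimension $h$.

Renumber so that $\lambda_1,\ldots,\lambda_r$ is a maximal subfamily that is $p$-independent in the residue field of $B$.
By Theorem \ref{thm:CG}\ref{CG:Cohen}, it lies in a coefficient field $k\subseteq B$.
For $j>r$, maximality allows us to write $\lambda_j=\kappa_j+\eta_j$ with $\kappa_j\in k^p(\lambda_1,\ldots,\lambda_r)$ and $\eta_j\in\fP B$.
Write $A=k[[T_1,\ldots,T_h]]$ and $k'=k(\lambda_1^{1/p},\ldots,\lambda_r^{1/p})$.
The substitution $Y_j=Z_j-\kappa_j^{1/p}$ gives
\[
A'=k'[[T_1,\ldots,T_h,Y_{r+1},\ldots,Y_s]]/(Y_j^p-\eta_j\mid j>r).
\]
Since $A'$ has embedding dimension $h$, the linear terms of $\eta_{r+1},\ldots,\eta_s\in A$ are linearly independent.
Extend $\eta_{r+1},\ldots,\eta_s\in B$ by elements of $\fP$ to a family $y_1,\ldots,y_h$ that lifts a regular system of parameters of $A$.
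Then $Q=k[[y_1,\ldots,y_h]]$ has the required properties.
\end{proof}

\subsection{Local uniformity}
This is the main step of the paper.

\begin{Prop}\label{prop:spread}
In Situation \ref{situ}, let a finite list of finite $R$-modules be given, each with a generic basis; a module may be listed more than once.
There is an integer $n$ with the following property.
For general $\fP\in V(\fp)$, the ring $B=R_\fP^\wedge$ is finite over a power series subring $P=k[[T_1,\ldots,T_D]]$, where $k$ is a coefficient field and all but at most $n$ of the $T_i$ come from $R$, such that for each $(M;m_1,\ldots,m_r)$ in the list:
\begin{enumerate}[label=$(\roman*)$]
\item\label{sp:gen} $M_B:=M\otimes_RB$ is generated by $n$ elements over $P$;
\item\label{sp:ann} $M_B/\sum_jPm_j$ is killed by an element of $P$ of order at most $n$;
\item\label{sp:indep} $m_1,\ldots,m_r\in M_B$ are linearly independent over $P$.
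\end{enumerate}
\end{Prop}
\begin{proof}
Add $R$, with any generic basis, to the list.
To lighten the notation we follow one member $M$ of the list; the data $f,\nu,q,x_i,\lambda_i$ below are chosen to serve all members at once.

\begin{Step}[equations at $\fp$]
Choose $v_1,\ldots,v_m\in M$ generating the successive factors of a composition series of $M\otimes_RB_0/\fx$.
As the $m_j$ span $M_L$, there are $f,f_{ij}\in P_0$ with $f\neq0$ and
\begin{equation}\label{eq:exact}
fv_i=\sum_jf_{ij}m_j\qquad\text{in }M\otimes_RB_0.
\end{equation}
Fix an integer $\nu>\max\{1,\ord f\}$, and then a power $q$ of $p$ with $\fp^qB_0\subseteq\fx^\nu$.
\end{Step}

\begin{Step}[truncation]
Discard the terms of degree at least $\nu$ from $f$ and the $f_{ij}$.
Finitely many coefficients remain.
A $p$-basis generates $K$ as a $K^q$-algebra, so these coefficients lie in $K^q[\lambda_1^\circ,\ldots,\lambda_s^\circ]$ for some $p$-independent $\lambda_1^\circ,\ldots,\lambda_s^\circ\in K$.

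The map $R_\fp\to B_0/\fx^\nu$ is surjective.
Choose $x_i,\lambda_i\in R_\fp$ congruent to $\xi_i,\lambda_i^\circ$ modulo $\fx^\nu$.
Then $(\ux)B_0=\fx$ since $\nu\geq2$, and every element of $K^q[\lambda_1^\circ,\ldots,\lambda_s^\circ]$ is congruent modulo $\fx^\nu$ to an element of $(R_\fp)^q[\lambda_1,\ldots,\lambda_s]$.
Replacing the coefficients accordingly gives polynomials $f',f'_{ij}$ in $d$ variables, of degree less than $\nu$, and some coefficient of $f'$ is a unit of $R_\fp$.
By \eqref{eq:exact}, we have $f'(\ux)v_i\equiv\sum_jf'_{ij}(\ux)m_j$ modulo $(\ux)^\nu M_\fp$.

Only finitely many data are involved, so after shrinking $R$ we have:
\begin{itemize}
\item $x_i\in\fp$, $\lambda_i\in R$, and $\fp^q\subseteq(\ux)^\nu$;
\item $f'$ and the $f'_{ij}$ have coefficients in $R^q[\lambda_1,\ldots,\lambda_s]$, and some coefficient of $f'$ is a unit of $R$;
\item $f'(\ux)v_i\equiv\sum_jf'_{ij}(\ux)m_j$ modulo $(\ux)^\nu M$;
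\item $M/(\ux)M$ has a filtration with factors $R/\fp$, generated by $v_1,\ldots,v_m$.
\end{itemize}
\end{Step}

\begin{Step}[equations at $\fP$]
For general $\fP$, take $Q\subseteq B$ containing the $\lambda_i$ as in Lemma \ref{lem:Q}.
Let $P=Q[[X_1,\ldots,X_d]]$, and map it to $B$ by $X_i\mapsto x_i$.
Since $Q\cong B/\fp B$, the $v_i$ generate $M_B/(\ux)M_B$ over $Q$.
By completeness they generate $M_B$ over $P$ \cite[Theorem 8.4]{Mat86}.
This gives \ref{sp:gen}.

From $B=Q+\fp B$ we get $B^q\subseteq Q+(\ux)^\nu B$.
So every element of $R^q[\lambda_1,\ldots,\lambda_s]$ is congruent modulo $(\ux)^\nu B$ to an element of $Q$.
Replacing coefficients once more turns $f',f'_{ij}$ into polynomials $f'',f''_{ij}\in Q[X_1,\ldots,X_d]\subseteq P$ of degree less than $\nu$, with
\[
f''v_i\equiv\sum_jf''_{ij}m_j\pmod{(\underline X)^\nu M_B}.
\]
Some coefficient of $f''$ is a unit of $Q$, so $\ord f''<\nu$.
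The $P$-module $Y=M_B/\sum_jPm_j$ has $m$ generators and satisfies $f''Y\subseteq(\underline X)^\nu Y$.
By the determinant trick \cite[Theorem 2.1]{Mat86}, it is killed by an element
\[
(f'')^m+a_1(f'')^{m-1}+\cdots+a_m,\qquad a_i\in(\underline X)^{i\nu}.
\]
The first term has smaller order than all the others.
So this element has order $m\ord f''\leq m\nu$, which gives \ref{sp:ann}.
\end{Step}

\begin{Step}[the rank]
Let $i\geq1$, and tensor a prime filtration of $M/(\ux)^iM$ with $B$.
A factor $R/\fp$ becomes $Q$, and every other factor becomes a torsion $Q$-module.
Hence the rank of $M_B/(\underline X)^iM_B$ over $Q$ is
\[
l(M_\fp/(\ux)^iM_\fp)=\dim_K(M\otimes_RB_0/\fx^i).
\]
In other words, the localization $(M_B)_{(\underline X)}$ over $P_{(\underline X)}$ has the same Hilbert--Samuel function as $M\otimes_RB_0$ over $P_0$.
Both base rings are regular local of dimension $d$, so the two modules have the same rank, namely $r$.
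By \ref{sp:ann}, the $r$ elements $m_j$ span $M_B\otimes_P\Frac(P)$, and \ref{sp:indep} follows.
\end{Step}

For $M=R$ we have $r\geq1$, so $P\to B$ is finite and injective.
At most $d+s$ of the variables of $P$ fail to come from the original ring $R$.
Finally, the numbers $d,s,m,\nu$ do not depend on $\fP$.
\end{proof}

\subsection{Uniform Cohen--Gabber}
The next theorem is not used in the rest of the paper.

\begin{Thm}\label{thm:UCG}
Let $R$ be $(R_0)$ and satisfy Condition \ref{condit}.
There is a constant $C$ such that, for every $\fP\in\Spec(R)$, the ring $B=R_\fP^\wedge$ contains a power series ring $P=k[[T_1,\ldots,T_D]]$ over a coefficient field with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item $B$ is generated by $C$ elements as a $P$-module. In particular, $C$ bounds the generic degree and the number of generators of $\fP B/\fm_PB$.
\item $B\otimes_P\Frac(P)$ is \'etale over $\Frac(P)$, and has a basis in $B$ whose discriminant has order at most $C$.
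\item All but at most $C$ of the $T_i$ come from $R$.
\end{enumerate}
\end{Thm}
\begin{proof}
It suffices to treat general $\fP\in V(\fp)$ for a fixed $\fp$.
Let $z_1,\ldots,z_r$ be a generic basis of $R$.
By Lemma \ref{lem:etale} we may apply Proposition \ref{prop:spread} to $(z_j)$ and $(z_j^p)$, and only $(ii)$ needs proof.
The algebra $B\otimes_P\Frac(P)$ is spanned by $p$th powers, so its module of relative differentials vanishes, and it is \'etale.
Thus $\delta=\Disc(z_j)=\det(\Tr(z_iz_j))$ is nonzero, and it lies in the normal domain $P$.
As $\Tr(z^p)=\Tr(z)^p$, we have $\Disc(z_j^p)=\delta^p$.
Write $fz_i=\sum_ja_{ij}z_j^p$ with $f,a_{ij}\in P$ and $\ord f\leq n$.
Then $f^{2r}\delta=\det(a_{ij})^2\delta^p$, so $\ord\delta\leq2rn$.
\end{proof}

\section{Uniform bound}

\subsection{Inverting the relative Frobenius}
Let $P\subseteq B$ be as in Proposition \ref{prop:spread}, so $D=\dim B=\HT\fP$, and lengths over $P$ and $B$ agree.
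The Frobenius of $P$ is flat \cite{Kun69}.
Hence the functor $P\otimes^\epsilon_P-$ is exact and multiplies lengths by $p^{\epsilon D}$.
If $X$ is a $B$-module, then $B$ acts $P$-linearly on $P\otimes_P^\epsilon X$ by $b*(\alpha\otimes z)=\alpha\otimes bz$.

\begin{Lem}\label{lem:inverse}
In Situation \ref{situ}, let $\varphi:N\to M$ be a $p^\epsilon$-linear map of finite $R$-modules that takes a generic basis $(z_j)$ to a generic basis.
Apply Proposition \ref{prop:spread} to a list containing both bases, and define
\[
\Phi:P\otimes^\epsilon_PN_B\to M_B,\qquad\alpha\otimes bz\mapsto\alpha b^{p^\epsilon}\varphi(z)\qquad(\alpha\in P,\ b\in B,\ z\in N).
\]
There are a $P$-linear map $\Psi$ in the opposite direction and $f\in P$ of order at most $(p^\epsilon+1)n$ such that $\Phi\Psi$ and $\Psi\Phi$ are multiplication by $f$, and
\begin{equation}\label{eq:twist}
\Phi(b*w)=b^{p^\epsilon}\Phi(w),\qquad\Psi(b^{p^\epsilon}m)=b*\Psi(m)\qquad\text{for all }b\in B.
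\end{equation}
\end{Lem}
\begin{proof}
Choose $f_1,f_2\in P$ of order at most $n$ with $f_1N_B\subseteq\sum Pz_j$ and $f_2M_B\subseteq\sum P\varphi(z_j)$.
Then $f_2$ kills the cokernel of $\Phi$.
Also $f_1^{p^\epsilon}$ multiplies the source into $\sum P(1\otimes z_j)$, on which $\Phi$ is injective because the $\varphi(z_j)$ are independent.
So $f_1^{p^\epsilon}$ kills the kernel of $\Phi$.
Define $\Psi(m)=f_1^{p^\epsilon}w$, where $w$ is any element with $\Phi(w)=f_2m$, and put $f=f_1^{p^\epsilon}f_2$.
The first identity in \eqref{eq:twist} is clear, and it implies the second.
\end{proof}

\subsection{The case of modules}
As in \cite{Mon83}, nilpotents are dealt with by a high power of Frobenius.

\begin{Thm}\label{thm:bound}
The inequality of Theorem \ref{thm:boundIntro} holds for every finite module $M$ over a ring $R$ satisfying Condition \ref{condit}, with $C$ depending only on $M$.
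\end{Thm}
\begin{proof}
Replace $R$ by $R/\Ann M$, so that $\dim M_\fP=\HT\fP$ for all $\fP$; this does not increase $l(J/I)$.
Fix $\fp$ and place ourselves in Situation \ref{situ}.
It suffices to find a constant that works at general $\fP\in V(\fp)$.

Take a prime filtration of $M$, with factors $R/\fq_i$ generated by $m_i\in M$.
Let $S$ be the set of $i$ for which $\fq_i$ is a minimal prime.
There are $a\geq0$ and $c_i\notin\fq_i$ with $c_i\fq_i^{[p^a]}=0$ for all $i\in S$.
So for $\epsilon\in\{a,a+1\}$ we have a well-defined $p^\epsilon$-linear map
\[
\varphi_\epsilon:N=\bigoplus_{i\in S}R/\fq_i\longrightarrow M,\qquad(r_i)\longmapsto\sum_{i\in S}r_i^{p^\epsilon}c_im_i.
\]
Generic bases of the summands together form a generic basis of $N$.
Its image under $\varphi_\epsilon$ is a generic basis of $M$, by Lemma \ref{lem:etale}, the exactness of $(-)_L$, and the vanishing of $(R/\fq_i)_L$ for $i\notin S$.
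Apply Proposition \ref{prop:spread} to these three bases, and Lemma \ref{lem:inverse} to both maps.

Let $I\subseteq J$ be ideals of $R_\fP$.
By additivity we may assume $l(J/I)=1$, so $J=I+(v)$ with $\fP v\subseteq I$.
For a finite $R$-module $X$, put
\[
H_e(X)=\ppower{J}{e}X_B/\ppower{I}{e}X_B,\qquad h_e(X)=p^{-eD}l(H_e(X)).
\]
Multiplication by $v^{p^e}$ makes $H_e(X)$ a quotient of $X_B/\fm_P^{[p^e]}X_B$.
In particular $0\leq h_e(M)\leq n$.
By flatness, $P\otimes^\epsilon_PH_e(N)=(\ppower{J}{e}*G)/(\ppower{I}{e}*G)$, where $G=P\otimes_P^\epsilon N_B$.
So by \eqref{eq:twist}, $\Phi$ and $\Psi$ induce maps
\[
P\otimes^\epsilon_PH_e(N)\rightleftarrows H_{e+\epsilon}(M)
\]
with both composites equal to $f$.
Both modules have $n$ generators over $P$ and are killed by $\fm_P^{[p^{e+\epsilon}]}$.
Applying Lemma \ref{lem:length} and dividing by $p^{(e+\epsilon)D}$, we get
\[
|h_e(N)-h_{e+\epsilon}(M)|\leq C_1p^{-(e+\epsilon)},\qquad C_1=(p^{a+1}+1)n^2,
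\]
for all $e\geq0$.
Comparing $\epsilon=a$ with $\epsilon=a+1$ eliminates $N$ and gives $|h_e(M)-h_{e+1}(M)|\leq2C_1p^{-e}$ for $e\geq a$.
This also holds for $e<a$, since the left side is at most $n$.
Summing the geometric series gives the theorem with $C=4C_1$.
\end{proof}

\subsection{The case of $F$-signature, pairs, and triples}
The containments \eqref{eq:two} below are the $p$- and $p^{-1}$-sequence conditions of \cite{LM25}, which follow \cite{PT18}.
We verify the second by writing $R(\Delta_e)$ as a dual, so that nothing is required of the formal fibers.

\begin{Thm}\label{thm:sbound}
Let $(R,\Delta,\fa^t)$ be a triple with $R$ satisfying Condition \ref{condit}.
There is a constant $C$ such that $|s_e(R_\fP,\Delta,\fa^t)-s_{e'}(R_\fP,\Delta,\fa^t)|\leq Cp^{-e}$ for all $\fP\in\Spec(R)$ and $1\leq e\leq e'$.
\end{Thm}
\begin{proof}
Put $\fd_e=R(-\Delta_e)$, so $W_e=\Hom_R(\fd_e,R)$.
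There is an element $c\in R$, in no minimal prime, such that for all $e$
\begin{equation}\label{eq:c}
c\,\fb_{e+1}\subseteq\fb_e^{[p]},\qquad
c\,\fb_e^{[p]}\subseteq\fb_{e+1},\qquad
cw^p\in W_{e+1}\ \ (w\in W_e),\qquad
c\,\fd_e^{[p]}W_{e+1}\subseteq R.
\end{equation}
Indeed, for any real $\tau$ the integers $\lceil\tau(p^{e+1}-1)\rceil-p\lceil\tau(p^e-1)\rceil$ are bounded.
If $\fa$ has $\mu$ generators, then $\fa^{p(i+\mu)}\subseteq(\fa^i)^{[p]}\subseteq\fa^{pi}$.
So it is enough that $c$ lie in a high power of $\fa$ and, if $\Delta\neq0$, vanish to high order along the components of $\Delta$.

Fix $\fp$; again it suffices to treat general $\fP\in V(\fp)$.
Put $A=R_\fP$, let $E$ and $u$ be as in \S\ref{subsec:splitting}, and keep the names $\fb_e,\fd_e,W_e$ for the localizations at $\fP$.
Write $I_e=I_e(\fb_e,W_e)$ and $X_e=W_e\otimes^e_AE$.

If $R_\fp$ is not reduced, then $A$ contains an $r\neq0$ with $r^p=0$.
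Since $E$ is faithful, $u=r\eta$ for some $\eta\in E$.
Then $w\otimes u=r^{p^e}w\otimes\eta=0$ in $X_e$ for $e\geq1$, and all the numbers in the statement vanish.

Now assume $R_\fp$ is reduced.
By Lemma \ref{lem:etale}, we can apply Lemma \ref{lem:inverse} to the Frobenius $R\to R$.
Include in the list the module $R/cR$, whose generic basis is empty.
We obtain maps $\Phi:G\to B$ and $\Psi:B\to G$, where $G=P\otimes^1_PB$, and an element $g\in P\cap cB$ of order at most $n$.
We regard $G$ as an $A$-module through $*$; it is flat over $B$, hence over $A$.
We claim that
\begin{equation}\label{eq:two}
c^2I_e^{[p]}\subseteq I_{e+1}\qquad\text{and}\qquad\Psi(c^2I_{e+1}B)\subseteq I_e*G.
\end{equation}

For the first containment, apply the additive map $X_e\to X_{e+1}$, $w\otimes\eta\mapsto cw^p\otimes\eta$, to the equation $rb\otimes u=0$, where $r\in I_e$ and $b\in\fb_e$.
It shows that $cr^p$ kills $\fb_e^{[p]}\otimes u$, which contains $c\,\fb_{e+1}\otimes u$.

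For the second, let $r\in I_{e+1}$ and $\beta\in B$.
By \eqref{eq:c}, \eqref{eq:twist}, and flatness, we can define
\[
\Theta:W_{e+1}\to\Hom_A(\fd_e,G)=G\otimes_AW_e,\qquad\Theta(w)(z)=\Psi(\beta cz^pw).
\]
For $b\in A$ we have $\Theta(b^pw)=b\,\Theta(w)$ and $\Theta(b)=\Psi(\beta cb)\otimes1$.
By the first of these identities, $\Theta$ induces a map $X_{e+1}\to G\otimes_AX_e$.
If $b\in\fb_e$, then $cb^p\in\fb_{e+1}$, so $rcb^p\otimes u=0$ in $X_{e+1}$.
Therefore
\[
\Psi(\beta c^2r)\otimes(b\otimes u)=0\qquad\text{in }G\otimes_AX_e.
\]
As $b$ runs over generators of $\fb_e$, the elements $b\otimes u$ define an embedding of $A/I_e$ into a finite power of $X_e$.
It remains injective after tensoring with $G$, so $\Psi(\beta c^2r)\in I_e*G$.
This proves \eqref{eq:two}.

Consequently $g^2\Phi$ and $g^2\Psi$ induce $P$-linear maps
\[
P\otimes^1_P(B/I_eB)=G/(I_e*G)\rightleftarrows B/I_{e+1}B
\]
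with both composites equal to $g^4f$.
Both modules have $n$ generators and are killed by $\fm_P^{[p^{e+1}]}$.
Lemma \ref{lem:length} gives
\[
\bigl|p^{-eD}l(A/I_e)-p^{-(e+1)D}l(A/I_{e+1})\bigr|\leq(p+5)n^2p^{-(e+1)},
\]
and we sum the geometric series.
\end{proof}

\section{Applications: semi-continuity}
We use Nagata's criterion \cite[Theorem 24.2]{Mat86}: a subset of $\Spec(R)$ is open if it is stable under generalization and contains, along with any $\fp$, the general $\fP\in V(\fp)$.

\subsection{Generalization}
The first inequality below is due to Kunz \cite{Kun76}.
For the second, compare \cite[Proposition 5.2]{Yao06} and the appendix of \cite{LM25}.

\begin{Lem}\label{lem:localize}
Let $(A,\fm)$ be a local ring and $\fp$ a prime with $\dim A/\fp=1$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{loc:HK} If $\dim A=\HT\fp+1$, then $\lambda_e(A_\fp)\leq\lambda_e(A)$.
\item\label{loc:s} For finite $A$-modules $U\subseteq W$, we have $s_e(U,W)\leq s_e(U_\fp,W_\fp)$.
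\end{enumerate}
\end{Lem}
\begin{proof}
Let $q=p^e$, $y\in\fm\setminus\fp$, and $J_0=\fp+(y)$.
Choose a composition series $J_0\subset\cdots\subset J_\mu=A$, with $J_{i+1}=J_i+(v_i)$.
Let $I$ be the contraction of an ideal of $A_\fp$ containing $\fp^{[q]}$.
Then $y$ is a nonzerodivisor on $A/I$, so the associativity formula for multiplicities gives
\begin{equation}\label{eq:assoc}
q\mu\,l(A_\fp/IA_\fp)=l\bigl(A/(I+J_0^{[q]})\bigr)=\sum_{i<\mu}l(A/\fc_i),\qquad\fc_i=\bigl((I+J_i^{[q]}):v_i^q\bigr).
\end{equation}
Each $\fc_i$ contains $\fm^{[q]}$.
Taking $IA_\fp=\fp^{[q]}A_\fp$ proves \ref{loc:HK}.

For \ref{loc:s}, take $IA_\fp=I_e(U_\fp,W_\fp)$.
Let $E',u'$ be the injective hull and socle generator for $A_\fp$, so that $I$ kills $U\otimes u'$ in $W\otimes_A^eE'$.
As $E$ is injective, there is an $\eta\in E$ with $J_i\eta=0$ and $v_i\eta=u$.
As $Au'\cong A/\fp$, there is also an $A$-linear map $E'\to E$ with $u'\mapsto\eta$.
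Hence $I+J_i^{[q]}$ kills $U\otimes\eta$ in $W\otimes_A^eE$.
Since $w\otimes u=v_i^qw\otimes\eta$, we get $\fc_i\subseteq I_e(U,W)$.
Now \eqref{eq:assoc} gives $l(A/I_e(U,W))\leq q\,l(A_\fp/IA_\fp)$, and $\dim A\geq\HT\fp+1$ finishes the proof.
\end{proof}

\subsection{Hilbert--Kunz multiplicity}
\begin{Thm}\label{thm:HK}
Let $R$ be catenary and locally equidimensional, and satisfy Condition \ref{condit}.
Then $\fp\mapsto\ehk{R_\fp}$ is upper semi-continuous.
\end{Thm}
\begin{proof}
We have $\HT\fP=\HT\fp+\HT(\fP/\fp)$ for all $\fp\subseteq\fP$.
So Lemma \ref{lem:generic}, applied to $R/\ppower{\fp}{e}$, gives $\lambda_e(R_\fP)=\lambda_e(R_\fp)$ for general $\fP\in V(\fp)$.
By Lemma \ref{lem:localize}\ref{loc:HK} and Nagata's criterion, $\lambda_e$ is upper semi-continuous; this is the argument of \cite{SB78}.
By Theorem \ref{thm:bound} with $M=R$, $I=\fp R_\fp$, and $J=R_\fp$, the functions $\lambda_e$ converge uniformly.
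\end{proof}

\subsection{$F$-signature of rings, pairs, and triples}
The next fact is well known.

\begin{Lem}\label{lem:CM}
If a local ring $(A,\fm)$ is not Cohen--Macaulay, then $s(A)=0$.
\end{Lem}
\begin{proof}
We may assume $A$ is complete.
Choose $i<\dim A$ with $H^i_\fm(A)\neq0$, and let $\fc=\Ann H^i_\fm(A)$.
Then $\dim A/\fc\leq i$ by local duality \cite[Theorem 8.1.1]{BH98}.
For $c\in\fc$, the map $A\to F^e_*A$, $1\mapsto c$, induces zero on $H^i_\fm$.
So it is not pure, since pure maps are injective on local cohomology.
Hence $\fc+\ppower{\fm}{e}\subseteq I_e(A,A)$, and $l(A/I_e(A,A))=O(p^{ei})$.
\end{proof}

\begin{Thm}\label{thm:s}
Let $(R,\Delta,\fa^t)$ be a triple with $R$ satisfying Condition \ref{condit}.
Then $\fp\mapsto s(R_\fp,\Delta,\fa^t)$ is lower semi-continuous.
In particular, so are $\fp\mapsto s(R_\fp,\fa^t)$ and $\fp\mapsto s(R_\fp)$.
\end{Thm}
\begin{proof}
Write $\sigma_e(\fp)=s_e(R_\fp,\Delta,\fa^t)$.
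By Theorem \ref{thm:sbound}, the limit $\sigma\geq0$ exists and $|\sigma-\sigma_e|\leq Cp^{-e}$.
Let $\alpha\geq0$.
The set $\{\sigma>\alpha\}$ is stable under generalization by Lemma \ref{lem:localize}\ref{loc:s}.
Let $\fp$ belong to it, and choose $e$ with $2Cp^{-e}<\sigma(\fp)-\alpha$.
As $s(R_\fp)\geq\sigma(\fp)>0$, the ring $R_\fp$ is Cohen--Macaulay.
By Proposition \ref{prop:constant}, $\sigma_e(\fP)=\sigma_e(\fp)$ for general $\fP\in V(\fp)$, and then $\sigma(\fP)>\alpha$.
So the set is open.
\end{proof}

\begin{Cor}\label{cor:SFR}
If $R$ is quasi-excellent, the set of $\fp$ for which $R_\fp$ is strongly $F$-regular, in the sense of \cite{Has10}, is open.
\end{Cor}
\begin{proof}
It suffices to recall why a local G-ring $(A,\fm)$ is strongly $F$-regular exactly when $s(A)>0$; the deduction is the standard one, also given in \cite{LM25}.
For $F$-finite rings the equivalence is \cite{AL03}.
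Consider flat local maps $A\to A'$ with $A'$ $F$-finite and $\fm A'$ maximal.
They exist, they preserve $s$ \cite[Remark 2.3(3)]{Yao06}, and strong $F$-regularity descends along them \cite[Lemma 3.17]{Has10}.
Conversely, if $A$ is strongly $F$-regular, then it is normal, hence excellent, and $A'$ can be chosen strongly $F$-regular \cite[Lemma 3.28 and Corollary 3.31]{Has10}.
\end{proof}

\appendix
\section{Splitting numbers along a Cohen--Macaulay stratum}
The idea of completing along the stratum to obtain a dualizing object is from \cite{LM25}, where the lifting theorem for dualizing complexes of \cite{Lyu23} is used.
Here it is enough to lift a module along a regular sequence.

\subsection{Lifting a module}
This is the obstruction argument of Auslander, Ding, and Solberg \cite{ADS93}.
We include it because our ring is not local.

\begin{Lem}\label{lem:lift}
Let $\ux=x_1,\ldots,x_d$ be a regular sequence in an $(\ux)$-adically complete ring $R$, and let $\overline R=R/(\ux)$.
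Let $\overline\omega$ be a finite $\overline R$-module with $\Ext^2_{\overline R}(\overline\omega,\overline\omega)=0$.
Then $\overline\omega\cong\omega/(\ux)\omega$ for a finite $R$-module $\omega$ on which $\ux$ is a regular sequence.
\end{Lem}
\begin{proof}
Let $\overline F$ be a resolution of $\overline\omega$ by finite free $\overline R$-modules, and suppose it has been lifted to a complex of free $R/(\ux)^i$-modules.
Lift the differentials to matrices $\partial$ over $R/(\ux)^{i+1}$.
Then $\partial^2$ is a chain map $\overline F\to\overline F\otimes(\ux)^i/(\ux)^{i+1}$ of degree $-2$.
Since $(\ux)^i/(\ux)^{i+1}$ is free over $\overline R$ and $\Ext^2$ vanishes, $\partial^2=\partial\gamma+\gamma\partial$ for a homotopy $\gamma$.
Then $(\partial-\gamma)^2=0$, so the complex lifts one step further.

In the limit we get a complex $F$ of finite free $R$-modules that lifts $\overline F$.
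Put $F^{(j)}=F/(x_1,\ldots,x_j)F$.
If $F^{(j)}$ has homology only in degree $0$, then the long exact sequence for multiplication by $x_j$ and Nakayama's Lemma show that the same is true of $F^{(j-1)}$, and that $x_j$ is injective on $H_0(F^{(j-1)})$.
By descending induction, $\omega=H_0(F)$ works.
\end{proof}

\subsection{Generic constancy}
\begin{Prop}\label{prop:constant}
Assume $R/\fp$ is J-0 and $R_\fp$ is Cohen--Macaulay.
Fix $e$ and finite $R$-modules $U\subseteq W$.
Then $s_e(U_\fP,W_\fP)=s_e(U_\fp,W_\fp)$ for general $\fP\in V(\fp)$.
\end{Prop}
\begin{proof}
After shrinking, $R/\fp$ is regular and $\fp$ is the radical of an ideal generated by a regular sequence $\ux=x_1,\ldots,x_d$.
Let $\overline R=R/(\ux)$.
Choose a finite $\overline R$-module $\overline\omega$ such that $\overline\omega_\fp$ is the injective hull of the residue field of the Artinian ring $\overline R_\fp$.
After shrinking again, $\Ext^2_{\overline R}(\overline\omega,\overline\omega)=0$ and $(0:_{\overline\omega}\fp)\cong R/\fp$.
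Replace $R$ by its $(\ux)$-adic completion.
This changes neither $V(\fp)$ nor the completed local rings at its points.
Take $\omega$ as in Lemma \ref{lem:lift}, and let $u\in\omega$ lift a generator of $(0:_{\overline\omega}\fp)$.

Let $\fP\in V(\fp)$ be general, let $\uy=y_1,\ldots,y_h$ be as in Lemma \ref{lem:generic}, and put $\uz=\ux,\uy$ and $D=d+h$.
By that lemma, $\uz$ is a system of parameters of $R_\fP$ that is regular on both $R_\fP$ and $\omega_\fP$, and $l(\omega_\fP/(\uz)\omega_\fP)=l(R_\fP/(\uz))$.
Generators of $\fp$ give an exact sequence
\[
0\to R/\fp\xrightarrow{\ u\ }\overline\omega\to\overline\omega^{\oplus s}\to X\to0.
\]
At $\fP$ it remains exact modulo $\uy$, since $\uy$ is regular on every term.
So the socle of $\omega_\fP/(\uz)\omega_\fP$ is simple and generated by $u$.
By the equality of lengths, this module is the injective hull of the residue field over $R_\fP/(\uz)$.
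By Rees's lemma \cite[Lemma 3.1.16]{BH98}, $\omega_\fP$ then has the Bass numbers that define a canonical module.
Thus
\[
E=H^D_\fP(\omega_\fP)=\colim_i\ \omega_\fP/(z_1^i,\ldots,z_D^i)\omega_\fP
\]
is the injective hull of the residue field of $R_\fP$.
The transition maps are injective, and the class of $u$ in the first term generates the socle.

Let $q=p^e$ and $Z=W\otimes^e_R\omega$, a finite $R$-module.
Tensoring the colimit gives $W_\fP\otimes^e_{R_\fP}E=H^D_\fP(Z_\fP)$, in which $w\otimes u$ is represented by its class in $Z_\fP/(\uz)^{[q]}Z_\fP$.
By local duality \cite[\S3.5]{BH98}, an element of $H^D_\fP(Z_\fP)$ is zero exactly when every map $Z_\fP\to\omega_\fP$ sends it to zero in $E$.
Choose generators $\psi_i$ of $\Hom_R(Z,\omega)$ and $w_j$ of $U$, and consider the map
\[
\theta:R\to Y=\bigoplus_{i,j}\omega/(\ux)^{[q]}\omega,\qquad1\mapsto\bigl(\psi_i(w_j\otimes u)\bigr)_{i,j},
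\]
which does not depend on $\fP$.
We have shown that $I_e(U_\fP,W_\fP)$ is the kernel of the induced map $R_\fP\to Y_\fP/(\uy)^{[q]}Y_\fP$.
Apply Lemma \ref{lem:generic} to $Y$ and to the cokernel $Y'$ of $\theta$.
For general $\fP$ we get
\[
l\bigl(R_\fP/I_e(U_\fP,W_\fP)\bigr)=q^h\bigl(l(Y_\fp)-l(Y'_\fp)\bigr).
\]
So $s_e(U_\fP,W_\fP)=q^{-d}(l(Y_\fp)-l(Y'_\fp))$ for all these $\fP$, and $\fp$ is one of them.
\end{proof}

\end{document}
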